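\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ew}{\mathcal{E}_{\mathrm{w},n}}
\newcommand{\Dw}{\Delta_{\mathrm{w},n}}

\begin{document}
\title[A short proof of sharp stability on cycles]{A short proof of the sharp
uniform stability of the logarithmic Sobolev inequality on finite cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lam and Lu showed that on every cycle with at least four vertices, and on
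the circle, the logarithmic Sobolev deficit of a nonnegative function $u$ with
$\|u\|_2=1$ is at least $\frac13\|u-1\|_2^4$, and that $\frac13$ is the best
uniform constant. We give a short, self-contained proof of their theorem,
including its sixth-order terms. A single argument covers all the cycles and the
circle, for both the nearest-neighbor and the word-length energy. It yields the
lower bound $\frac13\|u-1\|_2^4+\frac1{20}\|u-1\|_2^6$, which they had obtained
on the four-cycle. The ingredients are a rational majorant of $w^2\log w^2$, a
completion of the square that involves the high frequencies of $u$, and the
Schur test.
\end{abstract}
\maketitle

\section{Introduction}

For an integer $n\ge4$, consider the cycle $C_n=\mathbb Z/n\mathbb Z$, and let
$C_\infty$ be the circle $\mathbb R/\mathbb Z$. Put
$\mathcal I=\{4,5,\dots\}\cup\{\infty\}$. Means $\av{\cdot}$, norms and Fourier
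coefficients refer to the invariant probability measure, and
$\Ent(g)=\av{g\log g}-\av{g}\log\av{g}$, where $0\log0=0$. The nearest-neighbor
energy and its analogue on the circle, scaled to have spectral gap one, are
\[
\mathcal E_n(u)=\frac1{4n\sin^2(\pi/n)}\sum_{j\in C_n}(u_{j+1}-u_j)^2,
\qquad
\mathcal E_\infty(u)=\frac1{4\pi^2}\int_0^1|u'|^2\,dx .
\]
A frequency $k$ belongs to $\mathbb Z/n\mathbb Z$, or to $\mathbb Z$ if
$n=\infty$. We write $|k|$ for its word length, that is, the least absolute
value of an integer representing $k$. The word-length energy is
\[
\Ew(u)=\sum_k|k|\,|\widehat u(k)|^2 .
\]
Let $\mathcal A_n$ consist of the functions $u\ge0$ on $C_n$ with $\|u\|_2=1$;
for $n=\infty$ we also require $u\in H^1$. The two deficits and the distance to
the constant function are
\[
\Delta_n(u)=2\mathcal E_n(u)-\Ent(u^2),\quad
\Dw(u)=2\Ew(u)-\Ent(u^2),\quad d(u)=\|u-1\|_2 .
\]

The sharp logarithmic Sobolev inequalities say that these deficits are
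nonnegative. On the circle they come from the work of Weissler \cite{Wei80} and
Rothaus \cite{Rot80}. On finite cycles, the problem for $\Delta_n$ originates
with Diaconis and Saloff-Coste \cite{DS96}. After the partial results
\cite{CS03,CLS08,FF24}, it was settled by Frank and Ivanisvili \cite{FI26}. The
stronger inequality $\Dw\ge0$ is due to Yao \cite{Yao26} and to Xie and Zhang
\cite{XZ26}, who worked independently. Xie and Zhang also proved the stability
estimate $\Dw(u)\ge\frac1{12}d(u)^4$. Chen, Lam and Lu then found the best
constant that is valid for all $n$. To state their theorem, let $\mathcal C_n$
be the infimum of $\Delta_n(u)/d(u)^4$ over $\mathcal A_n\setminus\{1\}$.

\begin{theorema}[{Chen--Lam--Lu \cite[Theorem 1.1]{CLL26}}]\label{TA}
Let $n\in\mathcal I$ and $u\in\mathcal A_n$.
\begin{enumerate}
\item[(i)] For $n\ne4$ one has
$\Delta_n(u)\ge\frac13d(u)^4+\frac1{45}d(u)^6$. For $n=4$ one has
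$\Delta_4(u)\ge\frac13d(u)^4+\frac1{20}d(u)^6$, with equality only if $u=1$.
\item[(ii)] For finite $n$ one has $\Dw(u)\ge\frac13d(u)^4$,
$\mathcal E_n(u)\ge\Ew(u)$, and
\[
\Delta_n(u)\ge\tfrac13d(u)^4+2\big(\mathcal E_n(u)-\Ew(u)\big).
\]
\item[(iii)] $\inf_{n\in\mathcal I}\mathcal C_n=\mathcal C_4=\frac13$. For $n=4$
and $u\ne1$,
\begin{equation}\label{minimizing}
d(u)^2\le20\Big(\frac{\Delta_4(u)}{d(u)^4}-\frac13\Big).
\end{equation}
Thus $\mathcal C_4$ has no minimizer, and its minimizing sequences tend to $1$.
\item[(iv)] For each $n$ and $0<p<4$, neither deficit is bounded below on
$\mathcal A_n$ by a positive multiple of $d(u)^p$.
\end{enumerate}
\end{theorema}

The proof in \cite{CLL26}, which is the only one we know of, consists of four
different arguments. For $\Delta_n$ with $n\ge5$ it uses a stability theorem for
a cubic Sobolev inequality. For $n=4$ it tensorizes a sharpened two-point
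inequality. For $\Dw$ with $n\ge6$ it uses a third-moment estimate, proved
separately for odd $n$, for even $n\ge12$, and for each of $n=6,8,10$. For
$\Delta_{\mathrm w,5}$ it checks the positivity of a polynomial of degree twenty
through forty-two Bernstein coefficients. The first and third arguments also
distinguish three ranges of $\av{u}$.

Our purpose is to replace all four arguments by a direct proof of one
inequality.

\begin{theorem}[One estimate for all the models]\label{Tmain}
For every $n\in\mathcal I$ and $u\in\mathcal A_n\setminus\{1\}$,
\[
\Delta_n(u)\ge\Dw(u)>\frac13d(u)^4+\frac1{20}d(u)^6 .
\]
\end{theorem}

This contains all the inequalities of Theorem \ref{TA}, and it is stronger when
$n\ge5$. The optimality statements then need only two families of test
functions. The proof also shows that the four-cycle is the only extremal model.

\begin{corollary}\label{Cgap}
If $5\le n\le\infty$ and $u\in\mathcal A_n$, then
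$\Dw(u)\ge\big(\frac13+\frac1{45}\big)d(u)^4$.
\end{corollary}

In \cite[Theorem 1.2]{CLL26}, the gap above $\frac13$ is $\frac4{225}$ for
$\Delta_n$, $\frac1{1152}$ for $\Dw$, and $\frac1{500}$ for
$\Delta_{\mathrm w,5}$. The cubic, two-point and third-moment theorems of
\cite{CLL26} are separate results, which we neither use nor reprove.

We now describe the two tools behind Theorem \ref{Tmain}. Given
$u\in\mathcal A_n$, factor out its mean $a=\av{u}\in(0,1]$ and write
\begin{equation}\label{decomp}
u=a(1+f),\qquad f=v+z,
\end{equation}
where $v$ contains the frequencies $\pm1$ and $z$ contains those in
$S=\{k:|k|\ge2\}$. Set
\begin{gather*}
x_k=|\widehat f(k)|,\qquad b=x_1,\qquad t=\|z\|_2,\qquad
W=\sum_{k\in S}(|k|-2)\,x_k^2,\\
\xi=\frac1a-1,\qquad X=\frac{\xi^3}{1+\xi/4},\qquad
R=\frac{15}2\Big(\Dw(1+f)-\frac43\xi^2-\frac25X\Big).
\end{gather*}
By homogeneity, Theorem \ref{Tmain} will follow from $R\ge0$. The first tool
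removes the logarithm.

\begin{theorem}[Entropy estimate]\label{Tentropy}
Let $n\in\mathcal I$, $u\in\mathcal A_n$ and $q=10+\frac92b^2$. Then
\[
R\ge15W+q\,(t^2-x_2^2)+\frac{(qx_2-10b^2)^2}q-\av{z^2(7v+2z)} .
\]
\end{theorem}

The second tool bounds the remaining cubic term by a quadratic one.

\begin{theorem}[Cubic interaction estimate]\label{Tcubic}
Let $n\in\mathcal I$ and $u\in\mathcal A_n$. Then
\[
\av{z^2(7v+2z)}\le15W+(5+9b)(t^2-x_2^2).
\]
\end{theorem}

Since $q>5+9b$ and $t\ge x_2$, these two estimates give $R\ge0$.

Several ideas are taken from earlier work. The splitting $v+z$ and the
comparison of $w^2\log w^2$ with its cubic Taylor polynomial are from
\cite{FI26}. Xie and Zhang \cite{XZ26} obtained stability from the Taylor
remainder. Jensen's inequality is applied to this remainder, at a center
depending on the mean, in \cite[Appendix A]{CLL26}, and rational upper bounds
for the logarithm were used in this subject by Faust and Fawzi \cite{FF24}. Sums
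over triples of frequencies are estimated in \cite{Yao26,XZ26,CLL26}. The bound
$|\widehat u(k)|\le\av{u}$ is exploited for $k=1$ in \cite{CLL26}.

There are two new points. First, \cite{XZ26,CLL26} bound the averaged remainder
in terms of the first two moments of $u$ alone. We test it against the function
$2b^2+2z$. The remainder then cancels part of $\av{f^3}$, and nothing is lost at
fourth order along the minimizing sequence on $C_4$ given in Section
\ref{Sproofs}. Second, we use $|\widehat u(k)|\le\av{u}$ at every frequency.
This turns the cubic term into a quadratic form, for which crude row sums are
enough.

Section \ref{Sprel} records some elementary identities. Theorems \ref{Tentropy}
and \ref{Tcubic} are proved in Sections \ref{Sentropy} and \ref{Scubic}. Section
\ref{Sproofs} deduces Theorem \ref{Tmain}, Theorem \ref{TA} and Corollary
\ref{Cgap}. No result from the papers cited above is assumed.

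\section{Preliminaries}\label{Sprel}

Let $\chi_k$ be the character $e^{2\pi ikj/n}$ of $C_n$, or $e^{2\pi ikx}$ on
the circle. The Fourier series of an $H^1$ function converges absolutely, so the
computations below are also valid for $n=\infty$.

\subsection{Comparison of the energies}
Parseval's identity gives $\mathcal E_n(u)=\sum_k\ell_n(k)|\widehat u(k)|^2$,
where $\ell_\infty(k)=k^2$ and $\ell_n(k)=\sin^2(k\theta)/\sin^2\theta$ with
$\theta=\pi/n$. For finite $n$ and $1\le k\le n/2$,
\[
\ell_n(k)-\ell_n(k-1)=\frac{\sin((2k-1)\theta)}{\sin\theta}\ge1,
\]
because $\theta\le(2k-1)\theta\le\pi-\theta$. Hence $\ell_n(k)\ge|k|$ for all
$n\in\mathcal I$ and all $k$, as observed in \cite{XZ26}, and
\begin{equation}\label{compare}
\mathcal E_n(u)\ge\Ew(u).
\end{equation}
Equality holds if $n=4$, since $\ell_4(2)=2$, and also if $z=0$.

\subsection{Normalization by the mean}
In \eqref{decomp} we have $\av{f}=0$, $x_{-k}=x_k$ and $\|1+f\|_2=1+\xi$.
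Therefore
\begin{equation}\label{basic}
s:=\av{f^2}=2b^2+t^2=2\xi+\xi^2,\qquad \Ew(1+f)=s+t^2+W .
\end{equation}
The deficit is homogeneous of degree two, and $d(u)^2=2(1-a)$. So
\begin{equation}\label{scaling}
\Dw(u)=a^2\Dw(1+f),\qquad d(u)^2=2a\xi .
\end{equation}
For $k\ne0$ we have $x_k=|\av{(1+f)\chi_{-k}}|\le\av{1+f}$, since $1+f\ge0$.
Thus
\begin{equation}\label{positivity}
x_k\le1\quad\text{for all }k,\qquad\text{and in particular }b\le1 .
\end{equation}
Finally, $v^3$ has only the frequencies $\pm1,\pm3$, which are nonzero for
$n\ge4$, and $v^2=2b^2+2\Re(\widehat f(1)^2\chi_2)$. It follows that
\begin{equation}\label{first}
\av{v^3}=0,\qquad
\av{v^2z}=2\Re\big(\widehat f(1)^2\widehat f(-2)\big)\le2b^2x_2 .
\end{equation}

\section{The entropy estimate -- Proof of Theorem
\texorpdfstring{\ref{Tentropy}}{1.3}}\label{Sentropy}

Let $\varphi(w)=w^2\log w^2$, so that
$\Ent((1+f)^2)=\av{\varphi(1+f)}-\varphi(1+\xi)$.

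\begin{lemma}\label{Lscalar}
We have
\begin{align*}
\varphi(1+y)&\ge2y+3y^2+\frac23\cdot\frac{y^3}{1+y/4},&&y\ge0,\\
\varphi(1+y)&\le2y+3y^2+\frac23y^3-\frac16\cdot\frac{y^4}{1+2y/5},&&y\ge-1 .
\end{align*}
\end{lemma}

\begin{proof}
By continuity we may take $y>-1$. Since $\varphi'''(w)=4/w$, Taylor's formula
gives
\begin{equation}\label{taylor}
\varphi(1+y)-2y-3y^2=2y^3\int_0^1\frac{(1-\tau)^2}{1+\tau y}\,d\tau
=\frac23y^3-2y^4\int_0^1\frac{\tau(1-\tau)^2}{1+\tau y}\,d\tau .
\end{equation}
The probability densities $3(1-\tau)^2$ and $12\tau(1-\tau)^2$ on $[0,1]$ have
means $\frac14$ and $\frac25$. Apply Jensen's inequality to the convex function
$\tau\mapsto(1+\tau y)^{-1}$ in each integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tentropy}]
\emph{Step 1: removing the logarithm.} Lemma \ref{Lscalar} and \eqref{basic}
give
\[
\Ent((1+f)^2)\le3s+\frac23\av{f^3}-\frac16\av{\frac{f^4}{1+2f/5}}
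-\Big(s+2\xi^2+\frac23X\Big).
\]
Since $\frac45R=6\Dw(1+f)-8\xi^2-\frac{12}5X$, we obtain
\begin{equation}\label{start}
\frac45R\ge12(t^2+W)+\left[\av{\frac{f^4}{1+2f/5}}-4\av{f^3}\right]
+\left[4\xi^2+\frac85X\right].
\end{equation}
We estimate both brackets by means of
\begin{equation}\label{square}
\frac{h^2}\omega\ge2hg-\omega g^2,\qquad \omega>0,\quad g,h\in\mathbb R,
\end{equation}
which is the inequality $(h-\omega g)^2\ge0$.

\emph{Step 2: the first bracket.} Use \eqref{square} pointwise with $h=f^2$,
$\omega=1+\frac25f>0$ and $g=2b^2+2z$. As $\av{f}=\av{z}=0$ and $\av{fz}=t^2$,
\[
\av{f^2g}=2b^2s+2\av{f^2z},\quad \av{g^2}=4b^4+4t^2,\quad
\av{fg^2}=8b^2t^2+4\av{fz^2}.
\]
With $s=2b^2+t^2$ and $f-z=v$, the first bracket is therefore at least
\[
4b^4+\frac45b^2t^2-4t^2-4\av{f^2v}-\frac85\av{fz^2}.
\]
By \eqref{first}, $\av{f^2v}=2\av{v^2z}+\av{vz^2}\le4b^2x_2+\av{vz^2}$. So the
first bracket is at least
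\begin{equation}\label{bracket1}
4b^4+\frac45b^2t^2-4t^2-16b^2x_2-\frac45\av{z^2(7v+2z)} .
\end{equation}

\emph{Step 3: the second bracket.} From $s=2\xi+\xi^2$ we get
\[
\frac{s^2}{1+3s/10}-4\xi^2=\frac{\xi^3(8-\xi)}{5(1+3s/10)}\le\frac85X,
\]
because $3s/10\ge\xi/4$. Now use \eqref{square} with $h=s=2b^2+t^2$,
$\omega=1+\frac3{10}s$ and $g=2b^2$. Since $b^4\le b^2$, this gives
\begin{equation}\label{bracket2}
4\xi^2+\frac85X\ge4b^2s-4b^4\Big(1+\frac3{10}s\Big)
\ge4b^4-\frac{12}5b^6+\frac{14}5b^2t^2 .
\end{equation}

\emph{Step 4: conclusion.} Insert \eqref{bracket1} and \eqref{bracket2} into
\eqref{start}, and multiply by $\frac54$:
\[
R\ge15W+qt^2-20b^2x_2+b^4(10-3b^2)-\av{z^2(7v+2z)} .
\]
As $b\le1$, we have $q(10-3b^2)=100+15b^2-\frac{27}2b^4\ge100$. We may therefore
replace $b^4(10-3b^2)$ by $100b^4/q$. Completing the square in $x_2$ gives the
theorem.
\end{proof}

\section{The cubic interactions -- Proof of Theorem
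\texorpdfstring{\ref{Tcubic}}{1.4}}\label{Scubic}

In each product of three Fourier coefficients of $z$, we bound a coefficient of
lowest frequency by one.

\begin{proof}[Proof of Theorem \ref{Tcubic}]
\emph{Step 1: reduction to a quadratic form.} Expanding in characters, we have
\[
\av{vz^2}\le b\sum_{\substack{k,l\in S\\|k-l|=1}}x_kx_l,\qquad
\av{z^3}\le\sum_{\substack{k_1,k_2,k_3\in S\\k_1+k_2+k_3=0}}
x_{k_1}x_{k_2}x_{k_3}.
\]
Share each term of the last sum equally among the positions $i$ at which $|k_i|$
is smallest. In the share of position $i$, replace $x_{k_i}$ by $1$, using
\eqref{positivity}. By symmetry, the result is three times the total for $i=3$.
Writing $(k_1,k_2,k_3)=(k,-l,l-k)$, we find
\[
\av{z^2(7v+2z)}\le\sum_{k,l\in S}m_{kl}x_kx_l,\qquad
m_{kl}=\begin{cases}
7b,&|k-l|=1,\\
6/\nu_{kl},&2\le|k-l|\le\min(|k|,|l|),\\
0,&\text{otherwise.}
\end{cases}
\]
Here $\nu_{kl}\in\{1,2,3\}$ counts how many of the three numbers
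$|k|,|l|,|k-l|$ are equal to $|k-l|$. If $n=4$, then $S=\{2\}$, $m_{22}=0$,
$W=0$ and $t=x_2$, so the theorem holds. Assume from now on that $n\ge5$.

\emph{Step 2: the Schur test.} Put $p_k=10$ if $|k|=2$, and $p_k=7$ if
$|k|\ge3$. We have $m_{kl}=m_{lk}\ge0$ and
$2x_kx_l\le\frac{p_l}{p_k}x_k^2+\frac{p_k}{p_l}x_l^2$. Hence
\[
\sum_{k,l\in S}m_{kl}x_kx_l\le\sum_{k\in S}\rho_kx_k^2,\qquad
\rho_k=\rho_{-k}=\sum_{l\in S}m_{kl}\frac{p_l}{p_k}.
\]
Since $t^2-x_2^2=x_2^2+\sum_{|k|\ge3}x_k^2$, it suffices to show that
\begin{equation}\label{rows}
2\rho_2\le5+9b,\qquad \rho_k\le15(k-2)+5+9b\quad(3\le k\le n/2).
\end{equation}
Let $2\le k\le n/2$. If $m_{kl}\ne0$, then $1\le|k-l|\le k$. Thus $l$ is
represented by an integer in $\{2,\dots,2k\}\setminus\{k\}$.

\emph{Step 3: the row $k=2$.} Only $l=3$ and $l=4$ can contribute. Reading off
their terms,
\[
\rho_2=7b\quad(n=5),\qquad \rho_2=\frac{49}{10}b+2\quad(n=6),\qquad
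\rho_2=\frac{49}{10}b+\frac{21}{10}\quad(n\ge7).
\]
As $b\le1$, in each case $2\rho_2\le\frac{49}5b+\frac{21}5\le5+9b$.

\emph{Step 4: the rows $k\ge3$.} Each of $l=k\pm1$ contributes at most
$7b\cdot\frac{10}7=10b$. The index $l=2k$ contributes at most $3$, because
$m_{kl}\ne0$ forces $\nu_{kl}\ge2$ and $|l|\ge k\ge3$. Each of the other $2k-5$
indices contributes at most $6$. Indeed, $p_l=p_k$ unless $|l|=2$, and in that
case $m_{kl}\ne0$ forces $\nu_{kl}=2$, so the term is $\frac{30}7$. Altogether,
\[
\rho_k\le20b+3+6(2k-5)\le15(k-2)+5+9b,
\]
where the last inequality is $11b\le3k+2$. This proves \eqref{rows}.
\end{proof}

\section{Proofs of Theorems \texorpdfstring{\ref{Tmain}}{1.1} and
\texorpdfstring{\ref{TA}}{A} and of Corollary
\texorpdfstring{\ref{Cgap}}{1.2}}\label{Sproofs}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The first inequality follows from \eqref{compare}. Since
$q-5-9b=\frac12+\frac92(1-b)^2$ and $t\ge x_2$, Theorems \ref{Tentropy} and
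\ref{Tcubic} give
\begin{equation}\label{final}
R\ge\Big(\frac12+\frac92(1-b)^2\Big)(t^2-x_2^2)+\frac{(qx_2-10b^2)^2}q\ge0 .
\end{equation}
For $u\ne1$ we have $\xi>0$, and so $X>\xi^3/(1+\xi)=a\xi^3$. By
\eqref{scaling},
\[
\Dw(u)\ge a^2\Big(\frac43\xi^2+\frac25X\Big)
>\frac43(a\xi)^2+\frac25(a\xi)^3=\frac13d(u)^4+\frac1{20}d(u)^6 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
\emph{The inequalities.} Both deficits vanish at $u=1$, and
$\Delta_n=\Dw+2(\mathcal E_n-\Ew)$. So Theorem \ref{Tmain} and \eqref{compare}
give (i), (ii), \eqref{minimizing}, and $\mathcal C_n\ge\frac13$ for all $n$. It
remains to prove (iv) and $\mathcal C_4\le\frac13$; the last assertion of (iii)
then follows from \eqref{minimizing}.

We use the test functions of \cite{XZ26,CLL26}. Suppose that $\av{f}=0$ and
$\|f\|_\infty=O(\varepsilon)$ as $\varepsilon\downarrow0$. Then
$u=(1+f)/\|1+f\|_2$ belongs to $\mathcal A_n$ for small $\varepsilon$, provided
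$f\in H^1$ when $n=\infty$. Moreover $\xi=O(\varepsilon^2)$, and \eqref{basic}
and \eqref{taylor} yield
\begin{equation}\label{expansion}
\Dw(1+f)=2(t^2+W)+2\xi^2-\frac23\av{f^3}+\frac16\av{f^4}+O(\varepsilon^5).
\end{equation}

\emph{The power four.} Take $f=\varepsilon(\chi_1+\chi_{-1})$. Then $z=0$,
$\av{f^3}=0$ and $\xi\sim\varepsilon^2$. Hence
$\Delta_n(u)=\Dw(u)=O(\varepsilon^4)$, while $d(u)^2\sim2\varepsilon^2$. This
proves (iv).

\emph{The constant $\frac13$.} On $C_4$, take
$f_j=2\varepsilon\cos\frac{\pi j}2+\varepsilon^2(-1)^j$. Then $b=\varepsilon$,
$t=\xi=\varepsilon^2$, $W=0$, $\av{f^3}=6\varepsilon^4$ and
$\av{f^4}=8\varepsilon^4+O(\varepsilon^5)$. The two energies agree on $C_4$, so
\eqref{scaling} and \eqref{expansion} give
\[
\frac{\Delta_4(u)}{d(u)^4}=\frac{\Delta_{\mathrm w,4}(1+f)}{4\xi^2}
\longrightarrow\frac14\Big(2+2-4+\frac43\Big)=\frac13 .\qedhere
\]
\end{proof}

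The last family satisfies $f^2=2b^2+2z+O(\varepsilon^3)$. This explains the
choice of $g$ in Step 2 of the proof of Theorem \ref{Tentropy}.

\begin{proof}[Proof of Corollary \ref{Cgap}]
By \eqref{scaling}, we must show that $\frac2{15}R+\frac25X\ge\frac4{45}\xi^2$.
If $\xi\ge\frac14$, this follows from $R\ge0$ and $X\ge\frac4{17}\xi^2$.

Let $\xi\le\frac14$. Then $2b^2\le s\le\frac9{16}$, so $b\le\frac59$ and
$q\le12$, and the coefficient of $t^2-x_2^2$ in \eqref{final} is at least
$\frac43$. Also $t^2\ge2x_2^2$, since the frequencies $\pm2$ are distinct for
$n\ge5$. Thus \eqref{final} gives both $R\ge\frac23t^2$ and, on minimizing over
$x_2$,
\[
R\ge\frac43x_2^2+\frac{(qx_2-10b^2)^2}q\ge\frac{400\,b^4}{q(3q+4)}
\ge\frac23b^4 .
\]
The identity $2\xi+\xi^2=2b^2+t^2$ implies $\xi\le\max(b^2,t)$. Hence
$R\ge\frac23\xi^2$, as required.
\end{proof}

\end{document}
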